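\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}

\begin{document}

\title{Tomography of Spatial Mode Detectors\\ with an Optimal Number of Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holographic mode filters are imperfect, and the beams used to calibrate them should not rely on the same mode-shaping holograms. We show that astigmatic Gaussian beams are as efficient for this task, in order of magnitude, as arbitrary probes. The full response of a click detector on $d$ Hermite-Gaussian modes is reconstructed with worst-case error $\eps$ from $O(d^3/\eps^2)$ photons, with no assumption on its form or on its response to other modes. For a filter coupled to an $r$-mode fiber, an adaptive version needs $O(rd^2/\eps^2+d^2\ln^4 d)$ photons. No sequence of single-photon probes, however shaped and adapted, can beat the order $rd^2/\eps^2$. Round Gaussian beams of any waist require a number of photons exponential in the mode order.
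\end{abstract}

\section{Introduction}

Transverse modes of light carry information in multiplexed optical links \cite{wang} and in experiments on high-dimensional entanglement \cite{mair}. They are usually read out by a hologram followed by a fiber, which only approximates the intended projection \cite{qassim}. The actual positive operator-valued measure (POVM) therefore has to be found by detector tomography \cite{lundeen}. Bobrov \emph{et al.} \cite{bobrov} proposed to do this with displaced Gaussian beams, so that errors in preparing higher-order modes are not confused with errors in detecting them. Their reconstruction keeps only the diagonal of the POVM in a truncated Hermite-Gaussian (HG) basis, and it comes without an error bound.

The best general guarantee known to us for unentangled probes is that of Zambrano, Ramos-Calderer and Kueng \cite{zambrano}. They reconstruct an $L$-outcome POVM in dimension $d$ with worst-case error $\eps$ from $O((d^3+d^2L)/\eps^2)$ trials, and they give a matching bound for non-adaptive protocols. Their probes form a 2-design. For spatial modes this means precise superpositions of higher-order beams, which are the very objects one wanted to avoid. Gaussian states do not form a 2-design \cite{blume}. They do allow an exact linear inversion, as in the twin-beam calibration of D'Ariano, Maccone and Lo Presti \cite{dariano} and in the process tomography with squeezed probes of Fiur\'a\v{s}ek \cite{fiurasek}, but we know of no result showing that these schemes scale optimally with dimension. The count $O(d^2/\eps^2)$ of Mele and Bittel \cite{mele} for two outcomes uses entangled ancillas that are stored and processed jointly, a resource not considered here.

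Here we show that the restriction to Gaussian beams costs nothing in scaling. Suitably tuned astigmatic beams attain the bound of \cite{zambrano}, and do so without assuming that the detector is confined to the modes of interest. For filters coupled to a single-mode fiber, such as those of \cite{bobrov}, an adaptive choice among the same beams lowers the leading term from $d^3/\eps^2$ to $d^2/\eps^2$. We prove that these orders are optimal among all adaptive single-photon protocols, and that they are out of reach for round beams. The work is entirely analytical.

\section{Spatial mode detectors}

We fix the polarization and measure the transverse coordinates in units of $w/\sqrt2$, where $w$ is the waist of the reference modes. The HG modes $\ket{m,n}$ are then $\psi_m(x)\psi_n(y)$, with $\psi_n$ the normalized Hermite functions. Let $P$ project on the $d=M^2$ modes with $0\le m,n<M$, where $M\ge2$.

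A detector with $L$ outcomes, one of which may be the absence of a click, is a POVM $\{\Pi_j\}$ on the whole space $L^2(\mathbb R^2)$. A \emph{filter} has two outcomes and is described by its click operator $0\le\Pi\le I$. A photon in the beam $g$ produces a click with probability $p(g)=\bra g\Pi\ket g$. Suppose that the filter consists of passive linear optics $U$, with $\|U\|\le1$, followed by a fiber with $r$ modes. Then $\Pi=U^\dagger Q_fU$, where $Q_f$ projects on the fiber modes. Hence $\Tr\,\Pi\le r$, whatever the losses and aberrations.

We say that a protocol has \emph{accuracy} $\eps$ if, with probability at least $2/3$, its estimate $\tilde\Pi$ obeys
\begin{equation}
\|\tilde\Pi-P\Pi P\|\le\eps .
\label{goal}
\end{equation}
The click probability of every state of the $d$ modes is then predicted to within $\eps$. The cost $N$ is the number of photons sent to the detector, one at a time, whether they are detected or not. Throughout, $0<\eps\le1$, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $C,c$ are positive absolute constants that may change from line to line.

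Displacements alone cannot achieve (\ref{goal}). A displaced Gaussian has a real amplitude, so it gives equal click probabilities for the filters projecting on the orthogonal modes $(\ket{0,0}\pm i\ket{1,0})/\sqrt2$. The diagonal form used in \cite{bobrov} does not resolve this ambiguity, since a single-mode filter has rank one and is diagonal only if it selects a single HG mode. A larger family of beams is needed.

\section{Detector tomography with astigmatic beams}

Consider first one transverse axis. Let $\hat q=x$ and $\hat p=-i\partial_x$, let $\hat n=(\hat q^2+\hat p^2-1)/2$ be the mode number, and put $\hat q_\theta=\hat q\cos\theta+\hat p\sin\theta$. We fix $\lambda=\sqrt{1-1/M}$ and write $\zeta=\lambda e^{i\theta}$. By Mehler's formula,
\begin{equation}
u_{s,\theta}(x)=\sum_{n\ge0}\zeta^n\psi_n(s)\psi_n(x)\ \propto\
\exp\left(-\frac{1+\zeta^2}{2(1-\zeta^2)}\,x^2+\frac{2\zeta s}{1-\zeta^2}\,x\right)
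\label{beam}
\end{equation}
is a Gaussian with a definite width, wavefront curvature, displacement and tilt. Its radius lies between $w/\sqrt{2M-1}$ and $w\sqrt{2M-1}$, which are the scales of the finest lobe and of the full extent of the highest mode. The same formula shows that
\begin{equation}
\nu(s)=\frac{\|u_{s,\theta}\|^2}{M}=\frac{1}{\sqrt{\pi(2M-1)}}\exp\left(-\frac{s^2}{2M-1}\right)
\label{nu}
\end{equation}
is a probability density. We draw $s$ from $\nu$, draw $\theta$ uniformly from $[0,2\pi)$, and normalize (\ref{beam}). The calibration beam $g$ is the product of two independent such factors, one in $x$ and one in $y$. It is a simple astigmatic Gaussian beam, obtainable from a laser with cylindrical lenses and mirrors, as in phase-space tomography \cite{raymer}. We call this distribution of $g$ the \emph{base distribution} and denote its average by $\E_g$.

Let $P_1$ project on $\psi_0,\dots,\psi_{M-1}$ and let $\Lambda=\mathrm{diag}(1,\lambda,\dots,\lambda^{M-1})$. Define the Hermitian matrices
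\begin{equation}
K(s,\theta)=\frac12\int_{-\infty}^{\infty}|k|\,P_1e^{ik(s-\hat q_\theta)}P_1\,dk,\qquad
F_1(s,\theta)=M\Lambda^{-1}K(s,\theta)\Lambda^{-1},
\label{kernel}
\end{equation}
and let $F(g)$ be the tensor product of the matrices $F_1$ for the two axes. The entries of $K$ are the pattern functions of homodyne tomography \cite{pattern}. The beams and the inversion formula are spatial counterparts of those in \cite{dariano,fiurasek}. What we add is the tuning of $\lambda$ to $M$ and the resulting bounds. For every operator $0\le\Pi\le I$ and every $d\times d$ matrix $X$,
\begin{align}
\E_g[p(g)F(g)]&=P\Pi P,\label{unbiased}\\
\E_g|\Tr\,XF(g)|^2&\le c_1d^2\|X\|_2^2,& c_1&=4\pi e^4,\label{variance}\\
\|F(g)\|&\le c_2d^2,& c_2&=(15e)^2,\label{bounded}\\
\bar p:=\E_g\,p(g)&\le\Tr\,\Pi/d.\label{rate}
\end{align}
A 2-design obeys relations of the same form, with smaller constants. We prove them for one axis and then take products.

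For a trace-class operator $X$ put $\chi_X(k,\theta)=\Tr(Xe^{ik\hat q_\theta})$. The Plancherel formula for Weyl operators reads
\begin{equation}
\Tr(XX')=\frac1{4\pi}\int_0^{2\pi}d\theta\int_{-\infty}^\infty|k|\,\chi_X(-k,\theta)\chi_{X'}(k,\theta)\,dk .
\label{plancherel}
\end{equation}
The operator $\tau=\lambda^{\hat n}\Pi\lambda^{\hat n}$ is positive and of trace class. Since $u_{s,\theta}$ is $\lambda^{\hat n}$ applied to the generalized eigenvector of $\hat q_\theta$ with eigenvalue $s$, the distribution of $\hat q_\theta$ in $\tau$ has the density $\bra{u_{s,\theta}}\Pi\ket{u_{s,\theta}}=M\nu(s)p(g)$. Its Fourier transform is $\chi_\tau$. For $X=P_1XP_1$ we also have
\begin{equation}
\Tr\,XK=\frac12\int|k|\,e^{iks}\chi_X(-k,\theta)\,dk ,
\label{XK}
\end{equation}
where $\chi_X$ is a polynomial times a Gaussian. Integrating (\ref{XK}) against this density and using (\ref{plancherel}) gives $M\,\E_g[p\,\Tr XK]=\Tr X\tau$. Thus $M\,\E_g[pK]=\Lambda P_1\Pi P_1\Lambda$, which is (\ref{unbiased}) for one axis. The beams have components outside $P_1$, but these contribute no bias.

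For the variance, introduce the moments
\[
\mu_j=\frac1{4\pi}\int_0^{2\pi}d\theta\int|k|^{j+1}|\chi_X(k,\theta)|^2dk .
\]
By (\ref{plancherel}), $\mu_0=\|X\|_2^2$. Replacing $X$ by its commutator with $\hat q$ or $\hat p$ multiplies $|\chi_X|$ by $|k\sin\theta|$ or $|k\cos\theta|$. Therefore
\[
\mu_2=\|[\hat q,X]\|_2^2+\|[\hat p,X]\|_2^2
\le2\,\Tr\left[(2\hat n+1)(XX^\dagger+X^\dagger X)\right]\le4(2M-1)\|X\|_2^2 .
\]
Parseval's identity in (\ref{XK}) and the Cauchy-Schwarz inequality give
\[
\int_0^{2\pi}\frac{d\theta}{2\pi}\int|\Tr\,XK|^2ds=\pi\mu_1\le\pi\sqrt{\mu_0\mu_2}\le2\pi\sqrt{2M-1}\,\|X\|_2^2 .
\]
The factor $\sqrt{2M-1}$ is cancelled by the maximum of (\ref{nu}), so $\E_g|\Tr XK|^2\le2\sqrt\pi\|X\|_2^2$. Our choice of $\lambda$ ensures $\|\Lambda^{-1}\|^2=(1-1/M)^{1-M}\le e$. Hence $\E_g|\Tr XF_1|^2\le2\sqrt\pi e^2M^2\|X\|_2^2$.

To bound $\|K\|$ we may set $\theta=0$, because $\theta$ enters through conjugation by $e^{i\theta\hat n}$. Let $v=P_1v$ be a unit vector and $\rho(x)=|v(x)|^2$. Each derivative raises the highest mode number by at most one, and $\hat p^2\le2\hat n+1$. It follows that $\|v^{(j)}\|\le(2M+1)^{j/2}$ for $j\le3$. By the Leibniz rule, $\int|\rho'''|\,dx\le k_0^3$ with $k_0=2\sqrt{2M+1}$. The Fourier transform of $\rho$ is thus bounded by $\min(1,k_0^3/|k|^3)$, and (\ref{XK}) yields
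\[
|\bra vK\ket v|\le\tfrac32k_0^2=6(2M+1)\le15M .
\]
So $\|F_1\|\le15eM^2$. Finally, the orthonormality of the $\psi_n$ gives $\E_g\ket g\bra g=\lambda^{2\hat n}/M\le I/M$.

All four relations extend to two axes. Since $F_1$ is bounded and $\Pi$ was arbitrary, the first is equivalent to $\E_g[(F_1)_{nm}\ket g\bra g]=\ket m\bra n$, with convergence in trace norm. The second bounds the norm of the positive matrix $\E_g[f_1f_1^\dagger]$, where $f_1$ is the column of entries of $F_1$. These statements, and the last two, are multiplicative under tensor products of independent factors. This proves (\ref{unbiased})--(\ref{rate}). Summing (\ref{variance}) over $X=\ket v\bra{m,n}$ also gives
\begin{equation}
\E_gF^2\le c_1d^3I .
\label{square}
\end{equation}

The reconstruction is now a plain average. Send one photon in each of $N$ independent beams $g_i$, record the outcomes $y_i$, and set $\tilde\Pi_j=N^{-1}\sum_{i:\,y_i=j}F(g_i)$.

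\begin{result}
For any detector with $L$ outcomes and any $0<\delta<1$, let
\begin{equation}
N\ge8000\,\frac{d^2}{\eps^2}\ln\frac{2^{L+1}9^{2d}}{\delta}.
\end{equation}
Then, with probability at least $1-\delta$, every set $\mathcal S$ of outcomes obeys $\|\sum_{j\in\mathcal S}(\tilde\Pi_j-P\Pi_jP)\|\le\eps$.
\end{result}

Given (\ref{unbiased})--(\ref{bounded}), the covering argument of \cite{zambrano} applies. Fix $\mathcal S$ and a unit vector $v=Pv$. The variable that equals $\bra vF(g_i)\ket v$ if $y_i\in\mathcal S$, and zero otherwise, has mean $\sum_{j\in\mathcal S}\bra v\Pi_j\ket v$. Its variance is at most $c_1d^2$, and it differs from its mean by at most $(c_2+1)d^2$. Since $c_1+(c_2+1)/6<1000$, Bernstein's inequality bounds the probability of an error above $\eps/2$ in the average by $2\exp(-N\eps^2/8000d^2)$. The unit sphere of $\mathbb C^d$ has a $1/4$-net of at most $9^{2d}$ points, and the norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net \cite{vershynin}. A union bound over the net and the $2^L$ sets completes the proof.

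The cost is $O((d^3+d^2L)/\eps^2)$, and in particular $O(d^3/\eps^2)$ for any filter. If a physical estimate is required, passing to the nearest POVM in the same distance at most doubles the error.

\section{Adaptive calibration of mode filters}

A fiber-coupled filter clicks rarely, as (\ref{rate}) shows, so its data should carry less shot noise. The base distribution does not guarantee this gain, because the clicks may be concentrated on beams that have a large weight in the reconstruction. We use a short pilot experiment to find such beams and then send them more often.

\begin{result}
Let $1\le r\le d$. There is a two-stage protocol, using only the beams of Section~3, that has accuracy $\eps$ for every filter with $\bar p\le r/d$, and hence for every filter with $\Tr\,\Pi\le r$. Its cost is
\begin{equation}
N\le C\min\left\{\frac{rd^2\ln d}{\eps^2},\ \frac{rd^2}{\eps^2}+d^2\ln^4d\right\}.
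\label{adaptive}
\end{equation}
\end{result}

We describe the pilot in a general form, since it will be used twice. Let $G(g)$ be a known bounded family of Hermitian $D\times D$ matrices such that $G(g)\ge\gamma I$ and $\E_gG\le2\gamma I$ for some $\gamma>0$. We will show that $J=\lceil16\ln(40D)\rceil$ runs of $N_0$ photons produce a weight $\omega(g)\ge1/2$, with $\E_g\omega=1$, for which
\begin{equation}
\E_g\left[\frac{p\,G}{\omega}\right]\le640\,\gamma\left(\bar p+\frac D{N_0}\right)I
\label{pilot}
\end{equation}
holds with probability at least $0.95$. In other words, after reweighting, the click probability can be replaced by roughly its mean.

In one run, draw $g_1,\dots,g_{N_0}$ from the base distribution. Let $Y_i=1$ for a click and $Y_i=0$ otherwise, and write $G_i=G(g_i)$. Let $\sigma$ be the positive definite matrix that minimizes
\begin{equation}
\Phi(\sigma)=\Tr\,\sigma-\ln\det\sigma-\sum_iY_i\ln\Tr(\sigma G_i).
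\end{equation}
This functional has the form of a hedged likelihood \cite{hedged}. It is strictly convex and diverges at the boundary and at infinity, so the minimizer exists and is unique. The stationarity condition, and its trace against $\sigma$, are
\begin{equation}
\sigma^{-1}+\sum_i\frac{Y_iG_i}{\Tr(\sigma G_i)}=I,\qquad \Tr\,\sigma=D+\sum_iY_i .
\label{stationary}
\end{equation}

One additional click changes $\sigma$ only moderately. Let $\sigma_+$ minimize $\Phi(\cdot)-\ln\Tr(\,\cdot\,G')$, where $G'>0$, and put $t=\Tr(\sigma_+G')/\Tr(\sigma G')$. The two stationarity conditions give
\[
\Tr\left[(\nabla\Phi(\sigma_+)-\nabla\Phi(\sigma))(\sigma_+-\sigma)\right]=1-1/t .
\]
Every convex term of $\Phi$ contributes a nonnegative amount to the left side. The determinant term contributes $\sum_j(z_j-1)^2/z_j$, where the $z_j$ are the eigenvalues of $\sigma^{-1/2}\sigma_+\sigma^{-1/2}$. Now $t\le\max_jz_j$, and $(z-1)^2/z$ increases for $z\ge1$. If $t>1$, it follows that $(t-1)^2/t\le(t-1)/t$. In all cases $t\le2$.

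Define $T(\sigma)=\E_g[p(g)G(g)/\Tr(\sigma G(g))]$. We bound its mean over the pilot data by a leave-one-out argument, similar to the one used for leverage scores in \cite{cohen}. Imagine one more photon, with data $(Y',G')$, and let $\sigma_+$ be the minimizer for all $N_0+1$ photons. Then
\begin{equation}
\E\,T(\sigma)=\E\frac{Y'G'}{\Tr(\sigma G')}\le2\,\E\frac{Y'G'}{\Tr(\sigma_+G')}\le aI,\qquad a=\frac2{N_0+1}.
\label{loo}
\end{equation}
The first inequality is $t\le2$. The second holds because $\sigma_+$ is symmetric in the $N_0+1$ photons, whose terms sum to at most $I$ by (\ref{stationary}).

Independent runs turn (\ref{loo}) into a bound that holds with high probability. Let $\sigma_1,\dots,\sigma_J$ be their minimizers and let $\bar\sigma$ be the average. Put $R_j=(T(\sigma_j)+aI)^{-1}$, with average $\bar R$. Given a vector $v$, the vectors $v_j=R_j\bar R^{-1}v$ have average $v$. The function $(v,b)\mapsto\bra vG\ket v/b$ is jointly convex for $b>0$, so
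\[
\bra vT(\bar\sigma)\ket v\le\frac1J\sum_j\bra{v_j}T(\sigma_j)\ket{v_j}
\le\frac1J\sum_j\bra{v_j}R_j^{-1}\ket{v_j}=\bra v\bar R^{-1}\ket v .
\]
We have $0\le aR_j\le I$, while (\ref{loo}) and the operator convexity of the inverse give $\E[aR_j]\ge I/2$. The matrix Chernoff bound \cite[Theorem 5.1.1]{tropp} states that a sum of independent $D\times D$ matrices between $0$ and $I$, with mean at least $\mu I$, is at least $\mu I/2$ except with probability $De^{-\mu/8}$. Taking $\mu=J/2$, we find $a\bar R\ge I/4$, and so $T(\bar\sigma)\le4aI$, except with probability $1/40$. By (\ref{stationary}) and Markov's inequality, also $\Tr\,\bar\sigma\le D+40N_0\bar p$ except with probability $1/40$. Now set
\begin{equation}
\omega(g)=\Tr(\bar\sigma G(g))/Z,\qquad Z=\E_g\Tr(\bar\sigma G)\le2\gamma\,\Tr\,\bar\sigma .
\end{equation}
The condition $G\ge\gamma I$ gives $\omega\ge1/2$. The left side of (\ref{pilot}) equals $Z\,T(\bar\sigma)$, and (\ref{pilot}) follows.

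Let $f$ be the column of the $d^2$ entries of $F$. We run the pilot, with $N_0\ge d^2$, for the two families
\begin{equation}
G^{(1)}=F^2+c_1d^3I\quad(D=d),\qquad G^{(2)}=ff^\dagger+c_1d^2I\quad(D=d^2).
\end{equation}
By (\ref{square}) and (\ref{variance}) they meet the assumptions with $\gamma=c_1d^3$ and $\gamma=c_1d^2$. From now on $\omega$ denotes the average of the two resulting weights. In the second stage we draw $N_1$ beams from the base distribution multiplied by $\omega$, and estimate
\begin{equation}
\tilde\Pi=\frac1{N_1}\sum_{i=1}^{N_1}\frac{Y_iF(g_i)}{\omega(g_i)} .
\end{equation}
Conditioned on the pilot data, $\Delta=\tilde\Pi-P\Pi P$ is a sum of independent Hermitian matrices, which are centered by (\ref{unbiased}). Let $S^2=\|\E\Delta^2\|$, let $V^2$ be the norm of the covariance matrix of the entries of $\Delta$, and let $B$ bound the norm of each summand. When both pilots succeed, (\ref{pilot}) and (\ref{bounded}) allow us to take
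\begin{equation}
S^2\le\frac{Crd^2}{N_1},\qquad V^2\le\frac{C}{N_1}\left(rd+\frac{d^4}{N_0}\right),\qquad B\le\frac{Cd^2}{N_1}.
\end{equation}
Two known inequalities hold for any such sum:
\begin{align}
\E\|\Delta\|&\le C\left(S\sqrt{\ln d}+B\ln d\right),\label{bernstein}\\
\E\|\Delta\|&\le2S+C\left(S^{1/2}V^{1/2}\ln^{3/4}d+S^{2/3}B^{1/3}\ln^{2/3}d+B\ln d\right).\label{free}
\end{align}
The first is the matrix Bernstein inequality \cite[Theorem 6.1.1]{tropp}. The second is \cite[Theorem 1.4]{bbvh}, based on \cite{bvh}. By Young's inequality its right side is at most $C(S+V\ln^{3/2}d+B\ln^2d)$.

With $N_0=d^2$ the pilots cost $O(d^2\ln d)$ photons, and (\ref{bernstein}) gives $\E\|\Delta\|\le\eps/5$ for $N_1=Crd^2\eps^{-2}\ln d$. With $N_0=d^2\lceil\ln^3d\rceil$ they cost $O(d^2\ln^4d)$, and $V^2\ln^3d\le Crd^2/N_1$. Then (\ref{free}) gives $\E\|\Delta\|\le\eps/5$ for $N_1=C(rd^2\eps^{-2}+d^2\eps^{-1}\ln^2d)$, where $\eps^{-1}\ln^2d\le\eps^{-2}+\ln^4d$. In either case Markov's inequality bounds the total failure probability by $0.1+0.2<1/3$. This proves (\ref{adaptive}).

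\section{Limits on the photon number}

We now allow each photon to be prepared in any spatial state, chosen in the light of all earlier outcomes.

\begin{result}
Let $1\le r\le d$ and $\eps\le1/1200$. Any such protocol that has accuracy $\eps$ for all filters with $\Tr\,\Pi\le r$ needs $N\ge c\,rd^2/\eps^2$ photons.
\end{result}

For $r=d$ this extends the $d^3/\eps^2$ bound of \cite{zambrano} to adaptive probes. The proof bounds mutual information by Fisher information through a logarithmic Sobolev inequality \cite{aras}, an approach recently applied to channel tomography by Chen and Oufkir \cite{chen}.

Decreasing $r$ by a constant factor, we may take it to be an integer not exceeding $d/2$. Put $m=d-r$ and $k=mr$. Let $A$ be a real $m\times r$ matrix of independent centered Gaussian entries with variance $\beta^2=64e^5\eps^2/m$. On the range of $P$ define
\begin{equation}
W=\begin{pmatrix}I_r\\A\end{pmatrix},\qquad W^+=(W^TW)^{-1}W^T,\qquad Q_A=WW^+,\qquad\Pi_A=\tfrac12Q_A ,
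\end{equation}
and let $\Pi_A$ vanish on all other modes. Since $Q_A$ is a projector of rank $r$, this is an $r$-mode filter with efficiency $1/2$.

A variation $\delta W$ changes $Q_A$ by $(I-Q_A)\,\delta W\,W^+$ plus its transpose. For a pure probe $\phi$, the gradient of $p=\bra\phi\Pi_A\ket\phi$ in the entries of $A$ therefore obeys
\[
|\nabla p|^2\le\|W^+\phi\|^2\le\bra\phi Q_A\ket\phi=2p ,
\]
where we used $W^TW\ge I$. The same bound holds for mixtures by the Cauchy-Schwarz inequality. As $p\le1/2$, the Fisher information matrix of one photon has trace $|\nabla p|^2/p(1-p)\le4$. Condition on the internal randomness of the protocol, and let $h_y(A)$ be the probability of the outcome record $y$. The scores of successive photons are martingale differences, so $\sum_y|\nabla h_y|^2/h_y\le4N$, with terms where $h_y=0$ omitted. The Gaussian logarithmic Sobolev inequality \cite{gross} states that $\E[h\ln(h/\E h)]\le\frac12\beta^2\,\E[|\nabla h|^2/h]$. Summing it over $h=h_y$ bounds the mutual information between $A$ and the data:
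\begin{equation}
\mathcal I\le2\beta^2N .
\label{info}
\end{equation}

On the other hand, an accurate estimate locates $A$. The matrix $(-A',\,I_m)$ annihilates $Q_{A'}$, which gives $A-A'=(-A',\,I_m)(Q_A-Q_{A'})W$. If $\|A\|,\|A'\|\le1$, then $\|A-A'\|\le4\|\Pi_A-\Pi_{A'}\|$. For a fixed estimate, the matrices with $\|A\|\le1$ and $\|\tilde\Pi-\Pi_A\|\le\eps$ thus lie in a Euclidean ball of radius $\varrho=8\eps\sqrt r$. This ball has volume at most $(2\pi e\varrho^2/k)^{k/2}$, so its Gaussian probability is at most $(e\varrho^2/k\beta^2)^{k/2}=e^{-2k}$.

The standard bound $\E\|A\|\le\beta(\sqrt m+\sqrt r)$ \cite{vershynin} gives $\E\|A\|<195\eps<1/6$. Hence the event that $\|A\|\le1$ and $\|\tilde\Pi-\Pi_A\|\le\eps$ has probability at least $2/3-1/6=1/2$. If the data were independent of $A$, it would have probability at most $e^{-2k}$. Monotonicity of relative entropy now gives $\mathcal I\ge k-\ln2\ge k/4$. With (\ref{info}) we obtain $N\ge rm^2/(512e^5\eps^2)$, and $m\ge d/2$ completes the proof.

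It remains to ask whether the astigmatism is needed. Gaussian beams of variable waist were suggested in \cite{bobrov} as probes for Laguerre-Gaussian (LG) filters. The most general \emph{round} Gaussian beam is
\begin{equation}
g(x,y)\propto\exp\left(-\tfrac12\alpha(x^2+y^2)+b_1x+b_2y\right),\qquad\mathrm{Re}\,\alpha>0,\quad b_1,b_2\in\mathbb C,
\label{round}
\end{equation}
which includes every waist, curvature, displacement and tilt.

\begin{result}
Any adaptive protocol that uses only the beams (\ref{round}) and has accuracy $\eps<1/2$ for all single-mode filters needs $N\ge2^{(M-1)/2}/6$ photons.
\end{result}

Take the modes $\mathrm{LG}_l=(x+iy)^le^{-(x^2+y^2)/2}/\sqrt{\pi l!}$, which lie in the range of $P$ for $0\le l<M$. Their overlaps with $g$ have the generating function
\[
\sum_{l\ge0}\frac{z^l}{\sqrt{l!}}\langle\mathrm{LG}_l|g\rangle
=\frac1{\sqrt\pi}\int e^{z(x-iy)-(x^2+y^2)/2}g\,dx\,dy
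\ \propto\ \exp\frac{(b_1+z)^2+(b_2-iz)^2}{2(1+\alpha)} .
\]
The terms in $z^2$ cancel for every $\alpha$. Therefore $\langle\mathrm{LG}_l|g\rangle=\kappa\,\xi^l/\sqrt{l!}$ for some $\kappa,\xi\in\mathbb C$, and Bessel's inequality gives $|\kappa|^2\le e^{-|\xi|^2}$. It follows that
\[
|\langle\mathrm{LG}_0|g\rangle\langle\mathrm{LG}_l|g\rangle|^2\le\max_{t\ge0}\frac{e^{-2t}t^l}{l!}=\frac{(l/2e)^l}{l!}\le2^{-l}.
\]
Set $l=M-1$ and consider the two filters projecting on $(\mathrm{LG}_0\pm\mathrm{LG}_l)/\sqrt2$. They are at distance $1$, yet their click probabilities differ by at most $2^{1-l/2}$ on any round beam. Coupling the two experiments photon by photon shows that their records differ by at most $2^{1-l/2}N$ in total variation. Accuracy $\eps<1/2$ requires this distance to be at least $1/3$, which proves the bound.

For a fixed waist, this loss of a relative phase is the known instability of Gabor phase retrieval \cite{alaifari}, and a related effect occurs in displaced photon counting \cite{xu}. The calculation above shows that changing the waist or curvature of a round beam cannot cure it.

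\section{Conclusions}

A spatial mode detector can be calibrated completely with Gaussian beams, using the same order of photons as the best adaptive choice of arbitrary single-photon probes. For a general filter on $d$ modes this order is $d^3/\eps^2$. For a filter coupled to an $r$-mode fiber it is $rd^2/\eps^2$ whenever $r/\eps^2\ge\ln^4d$. Outside that range our upper and lower bounds differ by at most a factor of order $\ln d$, and we have not closed this gap. The estimates are unbiased and include the coherences between modes, so they also give the response to any LG mode or superposition in the range of $P$.

The constants in our bounds are large and have not been optimized, so the results describe scaling and are not a photon budget for a particular setup. The analysis also assumes that the beam is redrawn for every photon and is prepared exactly. If each beam is prepared only to within trace distance $\eta$, then (\ref{variance}) bounds the resulting bias by $\sqrt{c_1}\,d\eta$. A small fixed list of lens and mirror settings with the same guarantees would be the natural next step towards an experiment.

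\end{document}
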